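\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\let\eps=\varepsilon
\def\st{\,:\,}
\def\E{\operatorname{\mathbb{E}}}
\def\Pr{\mathbb{P}}
\def\G{\boldsymbol{G}}
\def\X{\boldsymbol{X}}
\def\one{\boldsymbol{1}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calG{\mathcal{G}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calS{\mathcal{S}}

\begin{document}

\title{A short proof of the formula\\ for the chromatic number of graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isaev and Kang found the asymptotic chromatic number of the exchangeable random graph $\calG(n,W)$ when the graphon $W$ is block-increasing or is a uniform limit of block graphons. We give a short self-contained proof of their formula, valid for every graphon bounded away from $1$. This confirms a conjecture of Martinsson, Panagiotou, Su and Truji\'c, in the form stated by Isaev and Kang. We also recover the results that $k$ types of colour classes are enough for a graphon with $k$ blocks, and are within $O(k^{-1})$ of optimal for a block-increasing or block-Lipschitz graphon.
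\end{abstract}

\section{Introduction}\label{S:intro}

How many colours are needed to colour the vertices of a random graph so that adjacent vertices differ? For the binomial random graph with fixed $p\in(0,1)$, Bollob\'as~\cite{Bollobas} proved that this number, the chromatic number $\chi$, satisfies
\begin{equation}\label{eq:Bollobas}
\chi(\G)=(1+o(1))\,\frac{n\log\frac1{1-p}}{2\log n},\qquad\text{where }\G\sim\calG(n,p),
\end{equation}
with probability tending to one (\emph{whp} for short). Concentration of $\chi(\G)$ had been established by Shamir and Spencer~\cite{ShamirSpencer}, and a much sharper form of \eqref{eq:Bollobas} was later obtained by Heckel~\cite{Heckel}.

In inhomogeneous models, an optimal colouring may have to mix colour classes of several different types. Martinsson, Panagiotou, Su and Truji\'c~\cite{MPST} found the optimal mixture for the stochastic block model with fixed parameters. Isaev and Kang~\cite{IK-SBM} treated parameters that vary with $n$. Both proofs use Janson's inequality to find independent sets of prescribed types in all large sets of vertices, and then remove such sets one by one.

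A common generalisation of the dense models comes from the theory of graph limits; see Lov\'asz and Szegedy~\cite{LovaszSzegedy}. Let $W:[0,1]^2\to[0,1]$ be a \emph{graphon}, that is, symmetric and measurable. To generate $\G\sim\calG(n,W)$ on $[n]:=\{1,\ldots,n\}$, take a vector $\X=(X_1,\ldots,X_n)$ of independent uniform points of $[0,1]$ and, given $\X$, join each pair $ij$ independently with probability $W(X_i,X_j)$. Dole\v{z}al, Hladk\'y and M\'ath\'e~\cite{DHM} determined the clique number in this model, and a formula for the chromatic number was conjectured in~\cite{MPST}.

The closest work to ours is by Isaev and Kang~\cite{IK}. They proved the conjectured formula for block-increasing graphons and for \emph{block-regulated} graphons, which are the uniform limits of block graphons. Their method is to place $W$ between two block graphons and apply the main theorem of~\cite{IK-SBM} to both. They left the general case open, including the question of whether $\frac{\log n}{n}\E\chi(\G)$ converges.

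In this paper we prove the formula directly, with no regularity assumption on $W$. We use no earlier result on the value of the chromatic number, not even \eqref{eq:Bollobas}. Beyond elementary facts, we need only the bounded differences inequality, Bernstein's inequality and the separation theorem for convex sets.

Section~\ref{S:results} contains the statements and explains the ideas and their origins. The lower bound is proved in Section~\ref{S:lower} and the upper bound in Section~\ref{S:upper}. In Section~\ref{S:types} we bound the number of types.

\section{Results and key ideas}\label{S:results}

Logarithms are natural, and $\lambda$ is the uniform measure on $[0,1]$. All measures on $[0,1]$ that we consider are finite, non-negative and absolutely continuous with respect to $\lambda$, so we ignore null sets. We always assume that $\sup W<1$. Equivalently, for some constant $K>0$,
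\begin{equation}\label{eq:K}
0\le q(x,y):=\log\frac{1}{1-W(x,y)}\le K\qquad\text{for all }x,y\in[0,1].
\end{equation}

\subsection{Colouring strategies}

For a measure $\nu$, define
\begin{equation}\label{def:phi}
\varphi(\nu,W):=\sup_{A\st\nu(A)>0}\ \frac1{\nu(A)}\int_A\int_A q(x,y)\,d\nu(x)\,d\nu(y),
\end{equation}
where $A$ runs over measurable subsets of $[0,1]$, and set $\varphi(0,W):=0$. Observe that
\begin{equation}\label{eq:scaling}
\varphi(c\nu,W)=c\,\varphi(\nu,W)\quad\text{for }c\ge0,\qquad\qquad\varphi(\nu,W)\le K\nu([0,1]).
\end{equation}
Informally, $\varphi(\nu,W)\frac{n}{2\log n}$ is the cost of colouring a part of $\G$ whose points are distributed like $n\nu$, if every colour class has the same proportions as $\nu$. A strategy with $k$ types divides $\lambda$ into $k$ such parts. This leads to
\[
\varphi_k(W):=\inf\Big\{\sum_{t\in[k]}\varphi(\nu_t,W)\st\nu_1+\cdots+\nu_k=\lambda\Big\},
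\qquad
\varphi_*(W):=\inf_{k\ge1}\varphi_k(W).
\]
Note that $K\ge\varphi_1(W)\ge\varphi_2(W)\ge\cdots$. In~\cite{IK} these quantities are defined through convex combinations $\lambda=\sum_t\alpha_t\mu_t$ of probability measures. The two definitions agree, by \eqref{eq:scaling} with $\nu_t=\alpha_t\mu_t$.

\subsection{The conjecture}

The conjecture from~\cite{MPST} takes the following form in \cite[Conjecture~2.3]{IK}.

\begin{conj}\label{Con:main}
If $\inf W>0$ and $\sup W<1$, then $\G\sim\calG(n,W)$ satisfies whp
\[
\chi(\G)=(1+o(1))\,\varphi_*(W)\frac{n}{2\log n}.
\]
\end{conj}

The main theorem of~\cite{IK}, Theorem~2.11 there, is that this holds for block-regulated $W$. We prove the following.

\begin{thm}\label{T:main}
Let $W$ be any graphon with $\sup W<1$. Then whp
\[
\chi(\G)=(\varphi_*(W)+o(1))\frac{n}{2\log n},\qquad\text{where }\G\sim\calG(n,W),
\]
and the same formula holds for $\E\chi(\G)$. In particular, Conjecture~\ref{Con:main} is true.
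\end{thm}

We derive it from bounds that are uniform in $W$.

\begin{thm}\label{T:uniform}
Let $K$ be fixed and $k=n^{o(1)}$. Suppose that the graphons $W=W(n)$ satisfy \eqref{eq:K}, and let $\G\sim\calG(n,W)$. Then
\[
(\varphi_*(W)-o(1))\frac{n}{2\log n}\le\E\chi(\G)\le(\varphi_k(W)+o(1))\frac{n}{2\log n}.
\]
\end{thm}

We prove the two halves of Theorem~\ref{T:uniform} in Sections~\ref{S:lower} and~\ref{S:upper}.

To pass from expectations to typical values, we use the argument of Shamir and Spencer~\cite{ShamirSpencer}. Take independent uniform variables $U_{ij}\in[0,1]$ for $j<i$, and let $ij$ be an edge when $U_{ij}<W(X_i,X_j)$. Then $\chi(\G)$ is a function of the $n$ independent vectors $(X_i,U_{i1},\ldots,U_{i,i-1})$. Altering the $i$th vector affects only edges at $i$, so it changes $\chi(\G)$ by at most $1$. For any such function, the bounded differences inequality~\cite{McDiarmid} gives
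\begin{equation}\label{eq:conc}
\Pr\big(|\chi(\G)-\E\chi(\G)|\ge u\big)\le2e^{-2u^2/n}\qquad\text{for all }u>0.
\end{equation}
This holds whatever the common distribution of the independent points $X_i$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Applying Theorem~\ref{T:uniform} with arbitrarily large fixed $k$, we get the formula for $\E\chi(\G)$. The whp statement follows from \eqref{eq:conc} with $u=n^{2/3}$. Finally, taking $A=[0,1]$ in \eqref{def:phi} shows that $\varphi_*(W)\ge\inf q$, which is positive if $\inf W>0$.
\end{proof}

\subsection{The number of types}

We call $W$ a \emph{$k$-block graphon} if $[0,1]$ has a measurable partition $S_1,\ldots,S_k$ with $W$ constant on every $S_i\times S_j$. We call $W$ \emph{block-increasing} if $[0,1]$ has a finite partition into intervals with $W$ non-decreasing in both coordinates on every product of two of them. \emph{Block-Lipschitz} graphons are defined in the same way, with $W$ Lipschitz on every such product.

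\begin{thm}\label{T:types}
Let $W$ be a graphon with $\sup W<1$.
\begin{itemize}
\item[(a)] If $W$ is a $k$-block graphon, then $\varphi_k(W)=\varphi_*(W)$.
\item[(b)] If $W$ is block-increasing or block-Lipschitz, then there is $c=c(W)$ such that $\varphi_k(W)\le\varphi_*(W)+c/k$ for all $k\ge1$.
\end{itemize}
\end{thm}

We prove Theorem~\ref{T:types} in Section~\ref{S:types}. It gives the other principal results of~\cite{IK}.

\begin{cor}\label{C:types}
Let $K$ be fixed, let $W$ satisfy \eqref{eq:K}, and let $\G\sim\calG(n,W)$.
\begin{itemize}
\item[(a)] If $W=W(n)$ is a $k$-block graphon with $k=n^{o(1)}$, then whp
$\chi(\G)=(\varphi_k(W)+o(1))\frac{n}{2\log n}$.
\item[(b)] If $W$ is a fixed block-increasing or block-Lipschitz graphon, then there is $c'=c'(W)$ such that, for each fixed $k$, whp
$\chi(\G)\ge(\varphi_k(W)-c'/k)\frac{n}{2\log n}$.
\end{itemize}
\end{cor}

\begin{proof}
For (a), combine Theorems~\ref{T:uniform} and~\ref{T:types}(a) with \eqref{eq:conc}. For (b), combine Theorems~\ref{T:main} and~\ref{T:types}(b), taking $c'=c+1$.
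\end{proof}

Part (a) contains \cite[Theorems~2.6 and~3.1]{IK}, where $k=o(\log n)$. Part (b) is \cite[Theorem~2.13]{IK}, whose proof there also assumes $\sup W<1$. The upper bounds of \cite[Theorems~2.1 and~2.2]{IK} follow from Theorem~\ref{T:main}. We do not revisit the evaluation of $\varphi_*(W)$ for particular block graphons carried out in~\cite{IK}.

\subsection{Ideas of the proof}

The lower bound rests on the observation that \emph{the average of a random colouring is a strategy}. We replace each point $X_i$ by the uniform measure on a short interval containing it. Every colour class becomes a measure, and the expected sum of all these measures is exactly $n\lambda$. The intervals shrink while $n$ stays fixed, which is why no regularity of $W$ is needed. Dole\v{z}al, Hladk\'y and M\'ath\'e \cite[Section~3]{DHM} also thicken points into intervals, in their study of cliques. The first moment estimate that we apply to colour classes is the one behind the weighted independence number of~\cite{IK-SBM}.

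For the upper bound we construct the whole colouring at once. We apply the second moment method to a weighted count of colourings, and then use \eqref{eq:conc} to amplify the resulting small probability. This amplification is due to Frieze~\cite{Frieze}. Second moments of numbers of colourings were used by Achlioptas and Naor~\cite{AchlioptasNaor}, and were combined with Frieze's idea for dense $\calG(n,p)$ by Heckel~\cite{Heckel}. Since we only want the leading term, we can discard a few overloaded vertices from each colouring. The analysis of overlaps then reduces to one geometric series.

\section{From colourings to measures}\label{S:lower}

Write $q_{ij}:=q(X_i,X_j)$ for $i\ne j$. For $S\subseteq[n]$, let $q(S)$ be the sum of $q_{ij}$ over unordered pairs of distinct vertices in $S$. Given $\X$, the set $S$ is independent in $\G$ with probability $e^{-q(S)}$.

\subsection{Averaging a random partition}

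\begin{lemma}\label{L:average}
Let $b\ge0$, and let $\Pi$ be a random partition of $[n]$, which may depend on $\X$. Suppose that $q(S)\le b|S|$ whenever $S$ is contained in a part of $\Pi$. Then
\[
n\,\varphi_*(W)\le(2b+K)\E|\Pi|.
\]
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $N$ equal intervals, and let $\lambda_i$ be the uniform probability measure on the interval containing $X_i$. Note that $\E\lambda_i=\lambda$. For $i\ne j$, define
\[
e_{ij}:=\Big(\iint(q(x,y)-q_{ij})^2\,d\lambda_i(x)\,d\lambda_j(y)\Big)^{1/2}.
\]
Let $\bar q_N$ be obtained by averaging $q$ over each of the $N^2$ squares. Conditionally on the square containing it, $(X_i,X_j)$ is uniform in that square, so $\E e_{ij}^2=2\|q-\bar q_N\|_2^2$. This tends to $0$ as $N\to\infty$, since continuous functions are dense in $\calL^2$ and averaging is a contraction. Hence $\E e_{ij}\to0$.

For the moment, fix $\X$, $\Pi$ and a part $T\in\Pi$, and let $\nu_T:=\sum_{i\in T}\lambda_i$. Take a measurable set $A$, and put $y_i:=\lambda_i(A)$ and $y:=\sum_{i\in T}y_i=\nu_T(A)$. For distinct $i,j\in T$, the Cauchy--Schwarz inequality gives
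\[
\int_A\int_Aq\,d\lambda_i\,d\lambda_j\le y_iy_jq_{ij}+\sqrt{y_iy_j}\,e_{ij}\le y_iy_jq_{ij}+y\,e_{ij}.
\]
For $i=j$, the integral is at most $Ky_i$. Let $R\subseteq T$ contain each $i$ independently with probability $y_i$. Then
\[
\sum_{i,j\in T\st i\ne j}y_iy_jq_{ij}=2\E_Rq(R)\le2b\E_R|R|=2by.
\]
Summing the integrals over all $i,j\in T$, dividing by $y$ and taking the supremum over $A$, we get
\begin{equation}\label{eq:class}
\varphi(\nu_T,W)\le2b+K+\sum_{i,j\in T\st i\ne j}e_{ij}.
\end{equation}

For given $n$ and $N$, the measures $\nu_T$ take values in a finite set $\calM$. For $\nu\in\calM$, let $c_\nu$ be the expected number of parts $T\in\Pi$ with $\nu_T=\nu$. Then
\[
\sum_{\nu\in\calM}c_\nu\nu=\E\sum_{i\in[n]}\lambda_i=n\lambda,
\]
so the measures $c_\nu\nu/n$ form a strategy. By \eqref{eq:scaling} and \eqref{eq:class},
\[
n\,\varphi_*(W)\le\sum_{\nu\in\calM}c_\nu\varphi(\nu,W)=\E\sum_{T\in\Pi}\varphi(\nu_T,W)\le(2b+K)\E|\Pi|+\sum_{i\ne j}\E e_{ij}.
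\]
Letting $N\to\infty$ with $n$ and $W$ fixed completes the proof.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{T:uniform}}

Let $\calE$ be the event that $q(S)\le|S|\log n$ for all independent sets $S$ of $\G$. Condition on $\X$. A set of size $s$ with $q(S)>s\log n$ is independent with probability at most $n^{-s}$. Such a set has $s>\frac2K\log n$, because $q(S)\le Ks^2/2$. Therefore
\[
\Pr(\calE\text{ fails})\le\sum_{s>\frac2K\log n}\binom ns n^{-s}\le\sum_{s>\frac2K\log n}\frac1{s!}=o(n^{-1}).
\]
If $\calE$ holds, let $\Pi$ be the first partition into $\chi(\G)$ independent sets, in some fixed order of partitions. Otherwise, let $\Pi$ be the partition into singletons. Then $\E|\Pi|\le\E\chi(\G)+o(1)$, and Lemma~\ref{L:average} applies with $b=\log n$. We obtain
\[
\E\chi(\G)\ge\frac{n\,\varphi_*(W)}{2\log n+K}-o(1).
\]
Since $\varphi_*(W)\le K$, this is the required bound.\qed

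\section{From measures to colourings}\label{S:upper}

For a probability measure $\mu$, let $\calG(n,\mu,W)$ be the model in which the points $X_i$ are sampled from $\mu$ instead of $\lambda$. We first treat strategies with a single type.

\begin{thm}\label{T:onetype}
For all $K,\eps>0$ there is $n_0$ with the following property. If $n\ge n_0$, the graphon $W$ satisfies \eqref{eq:K}, and $\mu$ is a probability measure, then
\[
\E\chi(\G)\le(\varphi(\mu,W)+2\eps)\frac{n}{2\log n},\qquad\text{where }\G\sim\calG(n,\mu,W).
\]
\end{thm}

In the next two subsections we abbreviate $\varphi:=\varphi(\mu,W)$.

\subsection{Sharing the weight of a pair}

The definition of $\varphi$ involves all subsets of $[0,1]$. The next lemma turns it into a condition on single points. It is a continuous version of Hakimi's theorem on orientations with bounded out-degrees~\cite{Hakimi}, and the use of level sets follows Charikar~\cite{Charikar}.

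\begin{lemma}\label{L:share}
There is a measurable function $a:[0,1]^2\to[0,K]$ such that, for $\mu\times\mu$-almost all $(x,y)$ and $\mu$-almost all $x$ respectively,
\[
a(x,y)+a(y,x)=q(x,y)\qquad\text{and}\qquad d_a(x):=\int a(x,y)\,d\mu(y)\le\frac\varphi2.
\]
\end{lemma}

\begin{proof}
Let $\calA$ be the set of non-negative $a\in\calL^2(\mu\times\mu)$ satisfying the first condition. It contains $q/2$, and it is convex, closed and bounded, hence weakly compact. Thus $\{d_a\st a\in\calA\}$ is a convex and weakly compact subset of $\calL^2(\mu)$. If the lemma fails, this set is disjoint from the closed convex set $\{g\in\calL^2(\mu)\st g\le\varphi/2\}$. By the separation theorem, there is then $f\in\calL^2(\mu)$ with
\begin{equation}\label{eq:separate}
\sup_{g\le\varphi/2}\int fg\,d\mu<\int fd_a\,d\mu\qquad\text{for all }a\in\calA.
\end{equation}
The left side is finite, so $f\ge0$ and the left side equals $\frac\varphi2\int f\,d\mu$.

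Choose $a(x,y)$ to be $q(x,y)$, $\frac12q(x,y)$ or $0$ according as $f(x)$ is less than, equal to or greater than $f(y)$. Then $a\in\calA$. Writing $A_t:=\{x\st f(x)>t\}$ and using \eqref{def:phi}, we find that
\begin{align*}
2\int fd_a\,d\mu&=\iint q(x,y)\min\{f(x),f(y)\}\,d\mu(x)\,d\mu(y)\\
&=\int_0^\infty\Big(\int_{A_t}\int_{A_t}q\,d\mu\,d\mu\Big)dt\le\varphi\int_0^\infty\mu(A_t)\,dt=\varphi\int f\,d\mu.
\end{align*}
This contradicts \eqref{eq:separate}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:onetype}}

Implicit constants in this proof depend only on $K$ and $\eps$. Let $a$ be given by Lemma~\ref{L:share}, and set
\[
m:=\Big\lceil\frac{(\varphi+\eps)n}{2\log n}\Big\rceil,\qquad\delta:=\frac{\eps}{2(K+\eps)},\qquad r:=2n^{1-\delta^2/(2K)}.
\]
For a map $\sigma:[n]\to[m]$, define the \emph{load} of a vertex $i$ by
\[
L_i:=\sum_{j\ne i\st\sigma(j)=\sigma(i)}a(X_i,X_j).
\]
Call $i$ \emph{good} for $\sigma$ if $L_i\le(1-\delta)\log n$, and \emph{bad} otherwise. This depends only on $\X$ and $\sigma$. Almost surely, every set $S$ of good vertices on which $\sigma$ is constant satisfies
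\begin{equation}\label{eq:light}
q(S)=\sum_{i,j\in S\st i\ne j}a(X_i,X_j)\le\sum_{i\in S}L_i\le(1-\delta)|S|\log n.
\end{equation}

Let $F_\sigma$ be the set of unordered pairs of good vertices having the same colour under $\sigma$. For a set $F$ of pairs, write $w(F):=\sum_{ij\in F}q_{ij}$. Given $\X$, the probability that $F$ contains no edge of $\G$ is $e^{-w(F)}$. Define
\[
Z:=m^{-n}\sum_\sigma e^{w(F_\sigma)}\,\one\{F_\sigma\text{ contains no edge of }\G\},
\]
where the sum is over the maps $\sigma$ with at most $r$ bad vertices. If $Z>0$, then $\chi(\G)\le m+r$, as each bad vertex can be given a colour of its own.

\medskip\noindent\emph{The first moment.}
Let $\sigma$ be a uniformly random map, independent of $\X$. Then $\E Z$ is the probability that $\sigma$ has at most $r$ bad vertices. Given $X_i$ and $\sigma(i)$, the load $L_i$ is a sum of $n-1$ independent variables with values in $[0,K]$. As $\varphi\le K$, its mean is at most
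\[
\frac{n\varphi}{2m}\le\frac{\varphi}{\varphi+\eps}\log n\le(1-2\delta)\log n.
\]
By Bernstein's inequality~\cite[Chapter~2]{BLM}, a sum of independent $[0,K]$-valued variables with mean $M$ exceeds $M+u$ with probability at most $\exp\big(-\frac{u^2}{2K(M+u/3)}\big)$. Taking $u=\delta\log n$, we see that $i$ is bad with probability at most $n^{-\delta^2/(2K)}$. So the expected number of bad vertices is at most $r/2$, and Markov's inequality gives $\E Z\ge\frac12$.

\medskip\noindent\emph{The second moment.}
Fix $\X$ such that \eqref{eq:light} holds, and let $\sigma,\sigma'$ be independent uniformly random maps. Since $w(F)+w(F')-w(F\cup F')=w(F\cap F')$, we have
\[
\E[Z^2\mid\X]\le\E_{\sigma,\sigma'}e^{w(F_\sigma\cap F_{\sigma'})}.
\]
Call a set $S\subseteq[n]$ \emph{light} if $|S|\ge2$ and $q(S)\le(1-\delta)|S|\log n$. Group the vertices that are good for both maps according to the value of $(\sigma(i),\sigma'(i))$. By \eqref{eq:light}, the groups with at least two vertices are light. They are disjoint, and $w(F_\sigma\cap F_{\sigma'})$ is the sum of $q(S)$ over these groups $S$. Hence $e^{w(F_\sigma\cap F_{\sigma'})}$ is one of the terms of the sum
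\[
\sum_{\calS}\ \prod_{S\in\calS}e^{q(S)}\,\one\{\sigma\text{ and }\sigma'\text{ are constant on }S\},
\]
taken over all families $\calS$ of pairwise disjoint light sets, including the empty family. For disjoint sets $S$, the events in the product are independent and have probabilities $m^{2-2|S|}$. Taking expectations and then dropping the requirement of disjointness, we get
\begin{equation}\label{eq:product}
\E[Z^2\mid\X]\le\prod_{S\text{ light}}\big(1+e^{q(S)}m^{2-2|S|}\big)\le\exp\Big(\sum_{S\text{ light}}e^{q(S)}m^{2-2|S|}\Big).
\end{equation}
Every light set of size $s$ satisfies
\[
q(S)\le C+(1-\delta/2)(s-2)\log n,\qquad\text{where }C:=8K/\delta^2.
\]
Indeed, if $s<4/\delta$ then $q(S)\le Ks^2/2\le C$, and otherwise $(1-\delta)s\le(1-\delta/2)(s-2)$. There are at most $n^s$ sets of size $s$, and $n/m\le2\eps^{-1}\log n$. So, for large $n$, the sum in \eqref{eq:product} is at most
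\[
e^C\,\frac{n^2}{m^2}\sum_{s\ge2}\Big(\frac{n^{2-\delta/2}}{m^2}\Big)^{s-2}=O(\log^2n).
\]
This bound does not depend on $\X$, so $\E Z^2\le e^{O(\log^2n)}$.

\medskip\noindent\emph{Amplification.}
By the Cauchy--Schwarz inequality,
\[
\Pr(\chi(\G)\le m+r)\ge\Pr(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}\ge e^{-O(\log^2n)}.
\]
For large $n$, this is greater than $2e^{-2n^{1/3}}$, which is the bound in \eqref{eq:conc} for $u=n^{2/3}$. Therefore $\E\chi(\G)\le m+r+n^{2/3}$. Since $r+n^{2/3}+1=o(n/\log n)$, the theorem follows.\qed

\subsection{Proof of the upper bound in Theorem~\ref{T:uniform}}

We separate the vertices by type, as in~\cite{IK}. Fix $\eps\in(0,1)$, and choose at most $k$ non-zero measures $\nu_t$ with
\[
\sum_t\nu_t=\lambda\qquad\text{and}\qquad\sum_t\varphi(\nu_t,W)\le\varphi_k(W)+\eps.
\]
Let $\alpha_t:=\nu_t([0,1])$ and $\mu_t:=\nu_t/\alpha_t$. We can generate each $X_i$ by giving $i$ type $t$ with probability $\alpha_t$ and then sampling from $\mu_t$. Given all the types, the $n_t$ vertices of type $t$ induce a graph from $\calG(n_t,\mu_t,W)$.

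We colour these graphs with disjoint sets of colours. If $n_t\le n^{1-\eps}$, we use $n_t$ colours. Otherwise $\log n_t\ge(1-\eps)\log n$, and Theorem~\ref{T:onetype} applies once $n^{1-\eps}\ge n_0$. Using $\E n_t=\alpha_tn$ and \eqref{eq:scaling}, we obtain
\[
\E\chi(\G)\le\sum_t\frac{(\varphi(\mu_t,W)+2\eps)\,\alpha_tn}{2(1-\eps)\log n}+kn^{1-\eps}
\le\frac{\varphi_k(W)+3\eps}{1-\eps}\cdot\frac{n}{2\log n}+kn^{1-\eps}.
\]
As $k=n^{o(1)}$, $\varphi_k(W)\le K$ and $\eps$ is arbitrary, the bound follows. This completes the proofs of Theorems~\ref{T:uniform} and~\ref{T:main}.\qed

\section{Block graphons and the number of types}\label{S:types}

The arguments of this section are deterministic and adapt earlier ones. Part (a) is a Carath\'eodory-type reduction, as in~\cite{MPST,IK-SBM}. The shift in part (b) comes from~\cite{IK}.

\subsection{Proof of Theorem~\ref{T:types}(a)}

Let $S_1,\ldots,S_k$ be the blocks. The ratio in \eqref{def:phi} depends only on the numbers $\nu(A\cap S_i)$. Since $\nu$ has no atoms, these can be chosen arbitrarily in the intervals $[0,\nu(S_i)]$. Thus $\varphi(\nu,W)$ depends only on $\nu(S_1),\ldots,\nu(S_k)$.

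Take any finite decomposition $\lambda=\sum_t\nu_t$ into non-zero measures. Redistribute the mass of each $\nu_t$ uniformly within each block. This changes neither the sum nor the values $\varphi(\nu_t,W)$. Now minimise $\sum_t\beta_t\varphi(\nu_t,W)$ over all $\beta_t\ge0$ with $\sum_t\beta_t\nu_t=\lambda$. This is a linear programme with one equation per block. Its feasible set is bounded and contains $(1,\ldots,1)$. The minimum is attained at a vertex, where at most $k$ of the $\beta_t$ are non-zero. By \eqref{eq:scaling}, we get $\varphi_k(W)\le\sum_t\varphi(\nu_t,W)$. Taking the infimum over decompositions gives $\varphi_k(W)\le\varphi_*(W)$, and the reverse inequality holds by definition.\qed

\subsection{Proof of Theorem~\ref{T:types}(b)}

Let $h$ be the number of intervals in the partition associated with $W$. If $k<h$, then $\varphi_k(W)\le K\le Kh/k$. Otherwise, let $\ell:=\lfloor k/h\rfloor\ge k/(2h)$, and cut each interval into $\ell$ equal \emph{cells}. Define $W^+$ on each product of two cells to be the supremum of $W$ there. Then $W^+\ge W$, and $W^+$ satisfies \eqref{eq:K} and has at most $k$ blocks. By part (a),
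\[
\varphi_k(W)\le\varphi_k(W^+)=\varphi_*(W^+).
\]
It remains to show that $\varphi_*(W^+)\le\varphi_*(W)+O(\ell^{-1})$. Take any finite decomposition $\lambda=\sum_t\nu_t$.

If $W$ is block-Lipschitz, then so is $q$, since $1-W\ge e^{-K}$. Replacing $W$ by $W^+$ therefore increases $q$ by $O(\ell^{-1})$ everywhere. It follows that $\varphi(\nu_t,W^+)\le\varphi(\nu_t,W)+O(\ell^{-1})\,\nu_t([0,1])$, and we sum over $t$.

Suppose now that $W$ is block-increasing. Let $B$ be the union of the first cells of the $h$ intervals, and $B'$ the union of their last cells. Let $\theta:[0,1]\setminus B\to[0,1]\setminus B'$ translate each cell onto the preceding one. By monotonicity, $W^+(\theta x,\theta y)\le W(x,y)$. So, if $\nu_t'$ is the image under $\theta$ of the restriction of $\nu_t$ to $[0,1]\setminus B$, then $\varphi(\nu_t',W^+)\le\varphi(\nu_t,W)$. Since $\lambda=\lambda|_{B'}+\sum_t\nu_t'$ and $\lambda(B')=1/\ell$, it follows from \eqref{eq:scaling} that
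\[
\varphi_*(W^+)\le\frac K\ell+\sum_t\varphi(\nu_t,W).
\]
In both cases, taking the infimum over decompositions completes the proof.\qed

\end{document}
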